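\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}~:~}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\begin{center}
{\LARGE \bf Automatic Lepton/Dark Symmetry\\[4pt] in $[SU(3)]^4$\\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $SU(3)_C \times SU(3)_L \times SU(3)_N \times SU(3)_R$ model of Ma
obtains a lepton/dark symmetry by imposing $Z_4$.  With the same gauge group
and fermions, it is shown that nothing needs to be imposed if two of its
scalar bitriplets are replaced by one $(1,10,3,3^*)$ multiplet.  Every
renormalizable interaction then conserves baryon number and lepton number.
Dark parity becomes a remnant of the gauge symmetry, and holds for operators
of any dimension.  The required vacuum is the absolute tree-level minimum for
an open set of couplings, and no smaller added multiplet has all these
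properties.  With three $(1,3,1,3^*)$ scalars, arbitrary quark and lepton
masses are allowed, and the four gauge couplings may meet at one loop.
\end{abstract}

\head{Introduction}
In the standard model (SM), baryon number $B$ and lepton number $L$ are
automatic, i.e.\ they are respected by every gauge-invariant term of dimension
four or less.  For $L$, this is usually lost in larger gauge theories such as
$[SU(3)]^3$~\cite{tri} and $[SU(3)]^4$~\cite{quart}, because triplets of
$SU(3)$ may be contracted with the $\epsilon$ tensor.  The loss is serious if
dark matter owes its stability to the parity $(-1)^{L+2j}$~\cite{m15}, where
$j$ is the spin.

A case in point is the $[SU(3)]^4$ model of Ma~\cite{ma}, which contains the
$SU(2)_N$ lepton symmetry of Refs.~\cite{fstw17,m21} and its dark vector boson
$X$.  There $L$ is enforced by an input $Z_4$.  If that $Z_4$ is dropped, a
renormalizable coupling mixes $\nu^c$ with a dark fermion and the dark parity
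is gone.  The earlier dark $[SU(3)]^3$ and $[SU(3)]^4$ models of
Ref.~\cite{kmppz} likewise use an extra $Z_2$.  In the later $[SU(3)]^4$ model
of Ref.~\cite{rizzo}, the dark charge is broken and the two sectors mix.  Babu,
Jana, and Thapa~\cite{bjt} do obtain a dark parity of gauge
origin~\cite{gauged} in $[SU(3)]^3$, but their scalar bisextet breaks $L$.

In this paper, automatic $B$ and $L$ and a gauged dark parity are obtained
together in $[SU(3)]^4$.  The idea is to break a gauge $B-L$ with a scalar
whose phase drops out of the renormalizable Lagrangian.  This is known in
Abelian models~\cite{ms15}, where charges may be chosen freely, and a similar
idea underlies the automatic Peccei-Quinn symmetry~\cite{ghw}.  Here a suitable
representation is identified, its vacuum is shown to be stable, and all smaller
representations are excluded.

\head{Model}
Under $SU(3)_C \times SU(3)_L \times SU(3)_N \times SU(3)_R$, each of the three
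families consists of~\cite{ma}
\begin{align}
q &\sim (3,3^*,1,1) \sim
\begin{pmatrix} d&u&h\\ d&u&h\\ d&u&h \end{pmatrix}, &
l &\sim (1,3,3^*,1) \sim
\begin{pmatrix} N_1&\nu&E_1^c\\ E_1&e&N_1^c\\ S_2&S_1&E_0^c \end{pmatrix},\\
q^c &\sim (3^*,1,1,3) \sim
\begin{pmatrix} d^c&d^c&d^c\\ u^c&u^c&u^c\\ h^c&h^c&h^c \end{pmatrix}, &
l^c &\sim (1,1,3,3^*) \sim
\begin{pmatrix} N_2^c&E_2^c&S_2^c\\ \nu^c&e^c&S_1^c\\ E_2&N_2&E_0
\end{pmatrix}.
\end{align}
An upper (row) index labels a $3$, with $I_3=(1/2,-1/2,0)$ and
$Y=(1/3,1/3,-2/3)$, and a lower (column) index labels a $3^*$.  The letters
$a,b,\dots$ refer to $SU(3)_L$, $\alpha,\beta,\dots$ to $SU(3)_N$, and
$i,j,\dots$ to $SU(3)_R$.  Two gauge generators will be needed, the electric
charge $Q$ and a second one $K$:
\begin{equation}
Q = I_{3L} - \tfrac12 Y_L + I_{3R} - \tfrac12 Y_R + Y_N, \qquad
K = Y_L + Y_R + I_{3N} - \tfrac12 Y_N .
\end{equation}
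Their values are listed in Table~\ref{tab}.
\begin{table}[tbh]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $3$ of $SU(3)_L$ & $3$ of $SU(3)_N$ & $3$ of $SU(3)_R$\\
\hline
$3Q$ & $(1,-2,1)$ & $(1,1,-2)$ & $(1,-2,1)$\\
$3K$ & $(1,1,-2)$ & $(1,-2,1)$ & $(1,1,-2)$\\
\hline
\end{tabular}
\caption{Charges carried by an upper index.  A lower index carries the
opposite charges.}
\label{tab}
\end{table}

The scalars are chosen to be
\begin{equation}
\lambda_{1,2,3} \sim (1,3,1,3^*), \quad \lambda_L \sim (1,3,3^*,1), \quad
\lambda_R \sim (1,1,3,3^*), \quad \Omega \sim (1,10,3,3^*).
\end{equation}
The tensor $\Omega^{abc\,\alpha}_{i}$ is symmetric in $a,b,c$, and each
$\Omega^{abc}$ is regarded as a matrix like $\lambda_R$.  It takes the place of
$\lambda'_{L,R}$ in Ref.~\cite{ma}, whereas $\lambda_{1,2,3}$ are three copies
of the $\lambda_0$ used there.  No other symmetry is assumed.  The most general
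Yukawa interactions are
\begin{equation}
\sum_{k=1}^3 \left[ y_k \Tr (q \lambda_k q^c) +
y'_k \Tr (\lambda_k^\dagger\, l\, l^c) \right]
+ \tfrac12 f_L \Tr [(l \times l) \lambda_L]
+ \tfrac12 f_R \Tr [(l^c \times l^c) \lambda_R] + {\rm H.c.},
\label{yuk}
\end{equation}
where the couplings are matrices in family space, $f_{L,R}$ are symmetric, and
$(A \times A')^i_a = \epsilon_{abc}\epsilon^{ijk} A^b_j A'^c_k$ for any two
bitriplets of the same type.  A fermion bilinear has at most two $SU(3)_L$
indices, so it cannot couple to $\Omega$.

\head{Residual $B$ and $L$ Symmetries}
It is clear from Eq.~(\ref{yuk}) that $B$ is conserved, with $B=1/3$ for $q$
and $-1/3$ for $q^c$.  Let $n_\Omega$ be $1$ for $\Omega$ and $0$ for all other
fields.  The key property of this model is that {\it $n_\Omega$ is automatic as
well}.  To prove it, recall that
\begin{equation}
10 \times 10 = 10^* + 27 + 28 + 35,
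\label{tenten}
\end{equation}
and that an invariant has zero triality (upper minus lower indices, modulo
three) under each $SU(3)$.  Up to conjugation, a term of the potential with
$n_\Omega \neq 0$ is of one of five types.
\begin{enumerate}
\item $\Omega$ with at most three bitriplets.  To form a $10^*$ of $SU(3)_L$,
three are needed, each being $\lambda_k^\dagger$ or $\lambda_L^\dagger$.  By
$SU(3)_R$ triality, exactly one is a $\lambda_k^\dagger$.  The only contraction
is
\begin{equation}
\epsilon_{\alpha\beta\gamma}\, \Omega^{abc\,\alpha}_i\,
(\lambda_k^\dagger)^i_a (\lambda_L^\dagger)^\beta_b
(\lambda_L^\dagger)^\gamma_c ,
\end{equation}
which vanishes because $\Omega$ is symmetric in $b,c$ and there is only one
$\lambda_L$.
\item $\Omega^2$ with at most two bitriplets.  These carry at most two
$SU(3)_L$ indices, whereas every term in Eq.~(\ref{tenten}) has at least three.
\item $\Omega^2\Omega^\dagger$ with at most one bitriplet.  By triality, the
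latter has to be an $SU(3)_L$ singlet.  A $10$ is then needed in
Eq.~(\ref{tenten}), and there is none.
\item $\Omega^3$ with at most one bitriplet.  The latter is excluded by
triality.  The unique contraction of three $\Omega$'s has $3+1+1$ epsilon
tensors.  It is odd under the exchange of two $\Omega$'s, hence zero.
\item $\Omega^4$ or $\Omega^3\Omega^\dagger$.  Both have nonzero $SU(3)_N$
triality.
\end{enumerate}
This exhausts all cases.  It follows that
\begin{equation}
L = B + K + 2 n_\Omega
\label{L}
\end{equation}
is a symmetry of the most general renormalizable Lagrangian.  From
Table~\ref{tab}, $u,d$ have $L=0$, $h$ has $L=1$, and
\begin{equation}
L(l) = L(\lambda_L) =
\begin{pmatrix} 0&1&0\\ 0&1&0\\ -1&0&-1 \end{pmatrix}, \qquad
L(l^c) = L(\lambda_R) =
\begin{pmatrix} 0&0&1\\ -1&-1&0\\ 0&0&1 \end{pmatrix}.
\label{Lmat}
\end{equation}
Thus $\nu,e$ have $L=1$ and $N_{1,2},E_{1,2}$ have $L=0$, as in
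Refs.~\cite{ma,m21}.  Among the fermions, only $h,S_{1,2},E_0$ and their
conjugates are assigned differently from Ref.~\cite{ma}.

The bitriplet vacuum expectation values (VEVs) which preserve $Q$ and $L$ are
the diagonal entries of $\lambda_{1,2,3}$ and
\begin{equation}
\langle \lambda_L \rangle =
\begin{pmatrix} v'&0&0\\ 0&0&v_3\\ 0&u_L&0 \end{pmatrix}, \qquad
\langle \lambda_R \rangle =
\begin{pmatrix} u'&0&0\\ 0&0&u_R\\ 0&v_6&0 \end{pmatrix}.
\label{vev}
\end{equation}
They all leave $K$ unbroken.  The component $\Omega^{333\,3}_{1}$ is a singlet
of $SU(2)_L \times SU(2)_N$, with $Q=0$, $K=-2$, and $L=0$.  Its VEV breaks the
gauge symmetry $K$, whereas the global symmetries $B$ and $L$ survive.

\head{Scalar Potential}
It will now be shown that {\it for an open set of couplings in the most general
renormalizable potential, the absolute tree-level minimum breaks the continuous
gauge symmetry to $SU(3)_C \times U(1)_Q$, preserves $B$ and $L$, and has no
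massless physical scalar}.  One potential is solved exactly, and then
perturbed.

Consider the following gauge-covariant conditions, with $0<u,v \ll M$:
\begin{gather}
\lambda_3 \times \lambda_3 = 0, \qquad \Tr \lambda_3^\dagger \lambda_3 = M^2,
\label{c1}\\
\epsilon_{ade}\, \Omega^{dbc\,\alpha}_i (\lambda_3)^e_j = 0, \qquad
\Omega^{abc} \lambda_3^\dagger = 0, \qquad
\textstyle\sum_{abc} \Tr \Omega^{abc} (\Omega^{abc})^\dagger = M^2,
\label{c2}\\
M \lambda_L = \lambda_3 \lambda_R^\dagger,
\label{c3}\\
\Omega^{abc} \lambda_R^\dagger = 0, \qquad
\textstyle\sum_{abc} \Omega^{abc} (\Omega^{abc})^\dagger =
\lambda_R \lambda_R^\dagger - \lambda_L^\dagger \lambda_L,
\label{c4}\\
\lambda_L \Omega^{abc} = 0,
\label{c5}\\
\lambda_3^\dagger \lambda_2 = 0, \qquad \lambda_2 \lambda_3^\dagger = 0, \qquad
\lambda_2 (\Omega^{abc})^\dagger = 0, \qquad
M \lambda_1^\dagger = \lambda_2 \times \lambda_3,
\label{c6}\\
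\Tr \lambda_L^\dagger \lambda_L = u^2, \qquad
\Tr (\lambda_1^\dagger \lambda_1 + \lambda_2^\dagger \lambda_2) = v^2.
\label{c7}
\end{gather}
For each condition, take the squared norm of the difference of its two sides.
Let $V_0$ be the sum of these, with positive coefficients.  It is gauge
invariant and renormalizable.  If the conditions have solutions, these are its
absolute minima.

Let $T_{mn}$ be the matrix with $1$ in position $(m,n)$ and $0$ elsewhere.  By
Eq.~(\ref{c1}), $\lambda_3$ has rank one and may be rotated to $M T_{33}$.  By
Eq.~(\ref{c2}), the only nonzero $\Omega^{abc}$ is then $\Omega^{333} = (Z,0)$,
where $Z$ is a $3\times2$ matrix of norm $M$.  Write $\lambda_R = (R,\chi)$ in
the same way, with $\chi$ its third column.  By Eq.~(\ref{c3}), the third row
of $\lambda_L$ is $\chi^\dagger$ and its other rows vanish.  Hence
Eq.~(\ref{c4}) becomes
\begin{equation}
Z R^\dagger = 0, \qquad Z Z^\dagger = R R^\dagger .
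\label{ZR}
\end{equation}
The row spaces of $Z$ and $R$ are nonzero and orthogonal in two dimensions, so
both matrices have rank one.  They also have the same column space and the same
norm.  A gauge transformation which fixes $\lambda_3$ leaves only $R_{32}=M$
and $Z_{31}=Me^{i\varphi}$, and $\varphi$ is removed by $K$.  At this stage the
unbroken gauge symmetry is that of the SM times $SU(2)_N$, with 17 generators
broken.

Next, Eq.~(\ref{c5}) sets the third entry of $\chi$ to zero, making it an
$SU(2)_N$ doublet.  Eq.~(\ref{c6}) reduces $\lambda_2$ to its $(1,2)$ and
$(2,2)$ entries, which form an $SU(2)_L$ doublet $\Phi$, and fixes $\lambda_1$
in terms of $\Phi$.  Finally, Eq.~(\ref{c7}) fixes the norms of $\chi$ and
$\Phi$, whose directions may be rotated by $SU(2)_N \times SU(2)_L$.  Up to a
gauge transformation, the minimum is thus unique:
\begin{equation}
\begin{gathered}
\lambda_1 = \frac{v}{\sqrt2}\, T_{11}, \qquad
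\lambda_2 = \frac{v}{\sqrt2}\, T_{22}, \qquad \lambda_3 = M T_{33},\\
\lambda_L = u T_{32}, \qquad \lambda_R = M T_{32} + u T_{23}, \qquad
\Omega^{333} = M T_{31}.
\end{gathered}
\label{vac}
\end{equation}
It preserves $Q$ and $L$, and breaks 23 gauge generators.  Other ratios of the
VEVs are obtained by rescaling the multiplets in $V_0$.

The massless modes of $V_0$ are the solutions of the linearized conditions.
Consider first Eqs.~(\ref{c1}) to (\ref{c6}) at $u=v=0$.  Eq.~(\ref{c1})
removes the upper-left $2\times2$ block of $\delta\lambda_3$ and the real part
of its $(3,3)$ entry.  The other 9 real modes are gauge rotations, so
$\delta\lambda_3$ may be set to zero.  Eq.~(\ref{c2}) then leaves only
$\delta Z$ in $\delta\Omega$, with ${\rm Re}\,\delta Z_{31}=0$, and
Eq.~(\ref{c3}) fixes $\delta\lambda_L$.  Eq.~(\ref{ZR}) gives, for
$\alpha=1,2$,
\begin{equation}
\delta Z_{\alpha 2} = \delta R_{\alpha 1} = 0, \quad
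\delta Z_{\alpha 1} = \delta R_{\alpha 2}, \quad
\delta Z_{32} = -\delta R_{31}^*, \quad {\rm Re}\,\delta R_{32} = 0,
\end{equation}
leaving 8 real modes, which complete the 17 gauge rotations.
Eqs.~(\ref{c5}) and (\ref{c6}) leave the 8 real components of $\chi$ and
$\Phi$.  There are thus 25 massless modes, and all others have masses of order
$M$.

By continuity, the latter remain heavy for small $u,v \neq 0$.  The linearized
Eqs.~(\ref{c1}) to (\ref{c6}) then have at most 25 solutions, and these are
known: the 23 gauge rotations and the variations of $u$ and $v$ in
Eq.~(\ref{vac}).  The last two are lifted by Eq.~(\ref{c7}).  Hence every
physical scalar has positive mass-squared.  Only two are light compared with
$M$, and both have $Q=L=0$.

Let now $V=V_0+\delta V$, where $\delta V$ is {\it any} gauge-invariant
renormalizable potential with sufficiently small coefficients.  The quartic
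part of $V_0$ is positive definite: if it vanishes, the trace conditions force
$\lambda_{1,2,3}=\lambda_L=\Omega=0$, and Eq.~(\ref{c4}) forces $\lambda_R=0$.
Hence $V$ is bounded below, and its absolute minima lie near the gauge orbit of
Eq.~(\ref{vac}).  Take a small ball centered at Eq.~(\ref{vac}), in the
directions orthogonal to this orbit.  Every point near the orbit is gauge
equivalent to a point in the ball.  On the ball, $V$ is strictly convex because
the mass-squared matrix of $V_0$ is positive, so $V$ has only one minimum
there.  Now $U(1)_Q \times U(1)_L$ maps the ball to itself, and leaves $V$
invariant because $L$ is automatic.  It must therefore fix that minimum.  The
nonzero scalar and vector masses stay nonzero by continuity, and the proof is
complete.

\head{Fermion Masses}
Define the family matrices
\begin{equation}
{\cal M}_a = \sum_k y_k \langle \lambda_k \rangle_{aa}, \qquad
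m_a = \sum_k y'_k \langle \lambda_k \rangle_{aa}^* , \qquad a=1,2,3.
\end{equation}
The $3\times3$ array $\langle \lambda_k \rangle_{aa}$ is invertible at and near
Eq.~(\ref{vac}), so these six matrices are arbitrary and independent.  The
$d,u,h$ mass matrices are ${\cal M}_{1,2,3}$, and $d$--$h$ mixing is forbidden
by $L$.  From Eqs.~(\ref{yuk}) and (\ref{vev}), the leptons with $L=\pm1$ have
the mass terms
\begin{equation}
(\nu, S_2^c) \begin{pmatrix} m_1 & v_3 f_L\\ v_6 f_R & m_3^T \end{pmatrix}
\begin{pmatrix} \nu^c\\ S_2 \end{pmatrix} +
(e, E_0) \begin{pmatrix} m_2 & v' f_L\\ u' f_R & m_3^T \end{pmatrix}
\begin{pmatrix} e^c\\ E_0^c \end{pmatrix}.
\end{equation}
Let $m_3$ be nonsingular and of order $M$.  The light partners of $\nu$ span
the kernel of $(v_6 f_R, m_3^T)$.  Take an orthonormal basis of this kernel,
with $3\times3$ blocks $C_1$ along $\nu^c$ and $C_2$ along $S_2$.  Up to
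relative corrections of order $v^2/M^2$, the Dirac neutrino mass matrix is
\begin{equation}
m_\nu = m_1 C_1 + v_3 f_L C_2 .
\end{equation}
Since $m_3$ is nonsingular, so is $C_1$, and any $m_\nu$ is reached by a choice
of $m_1$.  The same argument with $m_2$ applies to the charged leptons.  All
observed masses and mixing angles are thus accommodated.

The use of three bitriplets for this purpose follows Ref.~\cite{bjt}.  With the
single $\lambda_0$ of Ref.~\cite{ma}, the $(d,h)$ and $(\nu,S_1)$ mass matrices
are each one Yukawa matrix times the same $2\times2$ matrix of VEVs, up to
conjugation.  At tree level this implies no quark family mixing, and
$m_\nu/m_e = m_d/m_u$ in each family.  Both relations are absent here.

\head{Gauge Sector}
The vector bosons have $L=K$, i.e.
\begin{equation}
L(W_N) = \begin{pmatrix} 0&1&0\\ -1&0&-1\\ 0&1&0 \end{pmatrix}, \qquad
L(W_{L,R}) = \begin{pmatrix} 0&0&1\\ 0&0&1\\ -1&-1&0 \end{pmatrix}.
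\end{equation}
Seventeen of them become massive at the scale $M$.  The large VEVs are all
$SU(2)_N$ singlets, so the neutral boson $X=(W_{1N}-iW_{2N})/\sqrt2$, with
$L=1$, remains light.  In the vacuum of Eq.~(\ref{vac}),
\begin{equation}
m_X^2 = \tfrac12 g_N^2 (u_L^2+u_R^2) = g_N^2 u^2 .
\end{equation}
Below $M$, the gauge bosons, fermions, and scalars ($\chi$ and $\Phi$) are
precisely those of Ref.~\cite{m21}.

\head{Dark Sector}
Consider the element of $SU(3)_L \times SU(3)_N \times SU(3)_R$ given by
\begin{equation}
e^{3\pi i K} = {\rm diag}(-1,-1,1) \times {\rm diag}(-1,1,-1) \times
{\rm diag}(-1,-1,1).
\end{equation}
Every VEV has $K=0$ or $-2$, so this element is unbroken.  Together with a
rotation by $2\pi$, it defines
\begin{equation}
\pi_D = (-1)^{3K+2j} = (-1)^{3(L-B)+2j},
\end{equation}
which is $(-1)^{L+2j}$ for all fields without color.  The SM particles are
even.  The odd particles are $N_{1,2}$, $E_{1,2}$, $S_1$, $h$, and the bosons
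with odd $L$, including $X$.

Operators of higher dimension may violate $B$ and $L$, just as in the SM, but
they cannot violate $\pi_D$, which is a product of gauge and Lorentz
transformations.  Nor can they induce an odd VEV if they are small, because the
above convexity argument applies equally to $e^{3\pi iK}$.  Hence {\it the
lightest odd particle is stable to all orders}.

This particle may be $X$.  In the vacuum of Eq.~(\ref{vac}), the odd leptons
have the mass terms
\begin{equation}
u f_L (E_1 E_1^c - N_1 N_1^c) + u f_R (E_2 E_2^c - N_2 N_2^c)
+ S_1^c (m_3^T S_1 - M f_R N_2^c),
\end{equation}
apart from small mixing by $m_{1,2}$.  For example, let $f_L=f_R=f$ and
$m_3 = Mf\cot\theta$ be multiples of the unit matrix.  Then $N_1,E_1,E_2$ have
mass $fu$, and $N_2$ has mass $fu\cos\theta$.  The other odd particles, except
$X$, are at the scale $M$.  Thus $X$ is the lightest if $g_N < f\cos\theta$.

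Since $N_2$ has $L=0$, it might get a large Majorana mass from loops and upset
this ordering.  However, $V_0$ and Eq.~(\ref{yuk}) have a further $U(1)$
symmetry, under which $(l,l^c,\lambda_L,\lambda_R) \sim (1,-1,-2,2)$.  As the
minimum is a single gauge orbit, a combination of this $U(1)$ with a gauge
generator is unbroken.  Under it $N_2$ has charge $-3$, because $N_2$ and the
$(3,2)$ entry of $\lambda_R$ have the same gauge charges.  The Majorana mass is
therefore proportional to those terms of $\delta V$ which break this $U(1)$,
such as $\det\lambda_R$, and it is technically natural to keep them small.

\head{Uniqueness of $L$ and Choice of $\Omega$}
The assignment of Eq.~(\ref{Lmat}) is forced.  Any automatic $U(1)$ is the sum
of a gauge generator and a charge which commutes with the gauge group.  The
latter vanishes on every scalar bitriplet, because its determinant is gauge
invariant.  By Eq.~(\ref{yuk}) it then vanishes on $l,l^c$, and is a multiple
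of $B$ on the quarks.  The gauge generator is fixed by the first two rows of
$l$ and the first two columns of $l^c$.  If these have their usual lepton
numbers~\cite{ma,m21}, it is $K$.  In particular, the full assignment of
Ref.~\cite{ma} cannot be automatic in the presence of these bitriplets.

Suppose then that one irreducible color-singlet multiplet $\Omega$ is added to
the bitriplets, such that (I) $L$ is automatic and unbroken, (II) $\pi_D$ is
unbroken, and (III) the first stage of breaking, to the SM times $SU(2)_N$, is
the unique tree-level minimum of some renormalizable potential, up to gauge
transformations.  It will be shown that {\it $\Omega$ has at least 90
components}.  The bitriplet VEVs have $K=L=0$, so $\Omega$ must break $K$.  It
needs a neutral $SU(2)_L \times SU(2)_N$ singlet whose $K$ is even and nonzero.
For this component to have $L=0$, $n_\Omega$ must be automatic.

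Consider first the term $\Omega^3$.  The $SU(3)$ representation $(p,r)$ with
$p \geq r$ is spanned by the tensors $x^{\otimes p} \otimes \xi^{\otimes r}$,
where $x \sim 3$, $\xi \sim 3^*$, and $\xi x=0$.  Three of them have the
invariant contractions
\begin{equation}
\begin{gathered}
[123]^{p-r}\, d_+^{\,r-s}\, d_-^{\,s}, \qquad s=0,\dots,r,\\
d_\pm = (\xi_1 x_2)(\xi_2 x_3)(\xi_3 x_1) \pm (\xi_2 x_1)(\xi_3 x_2)(\xi_1 x_3),
\end{gathered}
\end{equation}
where $[123]=\det(x_1,x_2,x_3)$.  None vanishes identically, as is seen by
taking $x_{1,2,3}$ to be a basis.  Under the exchange of two tensors, each is
multiplied by $(-1)^{p-r+s}$.  The case $p<r$ follows by conjugation.  If
$\Omega$ has both upper and lower indices under any $SU(3)$, both signs are
available there.  The product of the three contractions may then be chosen
symmetric, giving a nonzero $\Omega^3$ term.

Hence $\Omega$ is a symmetric tensor under each $SU(3)$, with ranks
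$t_L,t_N,t_R$ (negative for lower indices) whose sum is odd.  For a neutral
component to exist, this sum is also a multiple of three.  Rank $t$ has
dimension $(|t|+1)(|t|+2)/2$.  Up to ordering and an overall sign, the ranks
with at most 90 components in total are thus
\begin{equation}
(0,0,3),\ (0,1,2),\ (1,1,1),\ (-1,0,4),\ (-1,1,3),\ (0,0,9).
\end{equation}
The last is excluded, since the symmetric contraction
$([123][124][134][234])^3$ gives an $\Omega^4$ term.  The others have
$t_L+t_N+t_R=3$.  In an $SU(2)_L \times SU(2)_N$ singlet, all $SU(3)_{L,N}$
indices are equal to 3.  Let $n_i$ be the signed number of $SU(3)_R$ indices
equal to $i$.  Then
\begin{equation}
Q = 1-t_N-n_2, \qquad K = 1-t_L-n_3, \qquad Q+K = n_1-1 .
\end{equation}
With $Q=0$ and $K$ even and nonzero, $n_1$ must be $-1$ or $3$.  This leaves
\begin{equation}
(1,10,3,3^*), \qquad (1,3^*,3,10), \qquad (1,3^*,1,15'),
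\end{equation}
with 90, 90, and 45 components respectively.

The 45 fails condition (III), for a reason familiar from spin-2
condensates~\cite{cyh}.  Its VEV would be $\Omega_3^{1112}$, which is the state
$|1\rangle$ of the $SU(2)_R$ quintet formed by the indices $1,2$.  Two
bitriplets can couple only to the $SU(3)_R$ singlet and octet parts of
$\Omega^\dagger\Omega$.  Within the quintet, these are fixed by the norm and
$\langle \vec I_R \rangle$.  The symmetric square of a quintet contains
$I_R=0,2,4$, so there are three quartic self-couplings, fixed by the norm,
$\langle \vec I_R \rangle$, and the $I_R=0$ part of $\Omega^2$.  Now the states
\begin{equation}
|1\rangle \qquad {\rm and} \qquad \sqrt{2/3}\,|2\rangle + \sqrt{1/3}\,|-1\rangle
\end{equation}
both have unit norm, $\langle \vec I_R \rangle=(0,0,1)$, and no such $I_R=0$
part.  They have the same tree-level energy for all couplings.  They are not
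gauge equivalent, because as quartic polynomials only the first has a repeated
factor.  This proves the bound, which is attained by the present model.

\head{Evolution of the Gauge Couplings}
At the scale $M$, the hypercharge coupling is given by
\begin{equation}
\alpha_Y^{-1} = \tfrac13 \alpha_L^{-1} + \tfrac43 \alpha_N^{-1}
+ \tfrac43 \alpha_R^{-1},
\end{equation}
so equal couplings imply $\sin^2\theta_W=1/4$~\cite{m05,rizzo}.  The SM reaches
this value already near 4 TeV, far below any scale where $\alpha_3$ could join
the others.  The decuplet changes this.  Let
$d\alpha^{-1}/d\ln\mu=-b/2\pi$.  Put all heavy particles at $M$, and the new
particles of the $SU(2)_N$ model at $\mu_0$.  Then
\begin{align}
\mu<\mu_0 &: \quad (b_3,b_2,b_Y) = (-7,\,-19/6,\,41/6), \nonumber\\
\mu_0<\mu<M &: \quad (b_3,b_2,b_Y,b_N) = (-7,\,-7/6,\,77/6,\,-19/6), \\
M<\mu &: \quad (b_C,b_L,b_N,b_R) = (-5,\,39/2,\,1,\,2). \nonumber
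\end{align}
In the last line, the gauge bosons and fermions contribute $-5$ to each factor,
a scalar bitriplet contributes $1/2$ to each of its two, and $\Omega$
contributes $(0,45/2,5,5)$.  Let $\tau_0=\ln(\mu_0/M_Z)$,
$\tau_1=\ln(M/M_Z)$, and $\tau_2=\ln(M_U/M)$.  The four couplings can meet at
$M_U$ if
\begin{equation}
2\pi(\alpha_Y^{-1}-3\alpha_2^{-1}) = \tfrac{49}{3}\tau_1 - 48\tau_2, \qquad
2\pi(\alpha_2^{-1}-\alpha_3^{-1}) = \tfrac{35}{6}\tau_1 - 2\tau_0
+ \tfrac{49}{2}\tau_2,
\end{equation}
where $(\alpha_Y^{-1},\alpha_2^{-1},\alpha_3^{-1}) = (98.37,\,29.58,\,8.47)$ are
the values at $M_Z$.  For $\tau_0=4$, i.e.\ $\mu_0 \simeq 5$ TeV, the solution
is $\tau_1=12.1$ and $\tau_2=2.86$, so that
\begin{equation}
M \simeq 2\times10^7~{\rm GeV}, \quad M_U \simeq 3\times10^8~{\rm GeV}, \quad
\alpha_U^{-1} \simeq 24, \quad g_N(\mu_0) \simeq 0.8 .
\end{equation}
With the scalars of Ref.~\cite{ma} instead, the two coefficients of $\tau_2$
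would be $2/3$ and $3/2$.  The same approximation would then require
$\tau_1<3.8$ and $\tau_2>70$, placing $M_U$ far above the Planck scale.  These
numbers are only one-loop estimates, and threshold and two-loop corrections
from $\Omega$ may be sizable.  The previous sections do not depend on them.

\head{Concluding Remarks}
The lepton/dark symmetry of $[SU(3)]^4$ is obtained here from the gauge group
and the particle content alone.  Baryon number and the lepton number of
Eq.~(\ref{L}) are automatic, neutrinos are Dirac fermions, and the $SU(2)_N$
model is recovered at low energy with its vector dark matter protected by a
gauge parity.

The price is a large scalar multiplet, although it is the smallest possible
under conditions (I) to (III).  In the above example it drives $\alpha_L$ to a
one-loop Landau pole near $10^{12}$ GeV, so new physics must enter below that
scale.  The hierarchy $u,v \ll M$ and the smallness of neutrino masses require
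tuning and are not explained.  The relic abundance of $X$ is a question for the
low-energy theory~\cite{m21}, and has not been recalculated.  Its stability
holds for any high-scale completion which leaves $e^{3\pi iK}$ unbroken.

\end{document}
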